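\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof for the diameter of random $r$-out digraphs]
{A Short Proof for the Diameter and Stationary Distribution of Random $r$-out Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(n,r)$ be the digraph on $n$ vertices in which every vertex sends $r\ge2$ edges to
independent uniform vertices. Addario-Berry, Balle and Perarnau proved that its diameter is
$(1+\eta_r+o(1))\log_r n$ with high probability, for an explicit $\eta_r>0$. We give a short,
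self-contained proof, which also reduces the error to $O(\log\log n)$. Earlier proofs look for
rare vertices with very thin in-neighbourhoods. We instead follow the typical behaviour of one
outward breadth-first search, which grows for $\log_r n$ steps and then takes $\eta_r\log_r n$
steps to die out. We also determine the largest and smallest stationary probabilities of the
random walk up to polylogarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $r\ge2$. The \emph{random $r$-out digraph} $D=D(n,r)$ has vertex set
$[n]=\{1,\ldots,n\}$. Every vertex is the tail of $r$ edges, labelled $1,\ldots,r$, and the heads
of all edges are independent uniform elements of $[n]$. Loops and parallel edges are kept.

Let $\dist(u,v)$ be the least length of a directed path from $u$ to $v$, or $\infty$ if there is
none. The \emph{diameter} of a digraph is its largest finite distance. Let $D_0$ be a largest
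strongly connected component of $D$, with ties broken arbitrarily. Simple random walk on $D_0$
has a unique stationary distribution $\pi$, whose extreme values we denote by $\pi_{\max}$ and
$\pi_{\min}$. Finally, let $\lambda_r$ be the positive solution of $1-\lambda=e^{-r\lambda}$,
and put
\[
\eta_r=\frac{\log r}{\lambda_r r-\log r}\,.
\]

Grusho~\cite{Grusho} showed that $D_0$ has $(\lambda_r+o(1))n$ vertices with high probability
(whp), that is, with probability tending to one as $n\to\infty$. Trakhtenbrot and
Barzdin~\cite{TB} showed that whp $\diam(D)=O(\log n)$. The main theorem of Addario-Berry, Balle
and Perarnau~\cite{ABP} is that $\diam(D)/\log_r n$ and $\diam(D_0)/\log_r n$ both converge in
probability to $1+\eta_r$. They also proved that whp $\pi_{\max}=n^{-1+o(1)}$ and
$\pi_{\min}=n^{-1-\eta_r+o(1)}$. The purpose of this paper is to give simple proofs of these
results, in the following sharper forms.

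\begin{theorem}\label{thm:main}
For every $r\ge2$ there is a constant $C$ such that whp
\[
(1+\eta_r)\log_r n-C\log\log n\le\diam(D_0)\le\diam(D)\le(1+\eta_r)\log_r n+C\log\log n .
\]
\end{theorem}

\begin{theorem}\label{thm:dist}
For every $r\ge2$ there is a constant $C$ such that whp
\[
1\le n\,\pi_{\max}\le(\log n)^C
\qquad\text{and}\qquad
(\log n)^{-C}\le n^{1+\eta_r}\,\pi_{\min}\le(\log n)^C .
\]
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The proofs use only union bounds and the inequalities of Markov and Chebyshev. No result
on random graphs or branching processes is assumed, not even Grusho's theorem.
\item The proof shows that whp, from all but $o(n)$ vertices, the largest finite distance is
within $O(\log\log n)$ of the diameter. This is why one starting vertex is enough.
\end{itemize}

\textbf{Outline.} Section~\ref{sec:related} compares the argument with earlier ones, and
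Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:main} we deduce
Theorem~\ref{thm:main} from two propositions, which are proved in Sections~\ref{sec:in}
and~\ref{sec:out}. Section~\ref{sec:stat} proves Theorem~\ref{thm:dist} and is not needed for
the diameter.

\section{Motivation and Related Work}\label{sec:related}

\subsection{Earlier proofs}
In~\cite{ABP}, the term $\eta_r\log_r n$ arises from vertices whose in-neighbourhoods stay small
but non-empty for that many steps. A given vertex behaves in this way with probability about
$1/n$. To work at that scale, the authors compare the inward search with a Poisson Galton--Watson
tree and apply a rare-event estimate of Riordan and Wormald~\cite{RW}. A second moment
calculation then shows that such vertices exist. For the upper bound they join an outward search
to an inward one, following Bollob\'as and Fernandez de la Vega~\cite{BF}, with errors small
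enough to sum over all pairs of vertices. Cai and Perarnau~\cite{CP} later recovered the
asymptotics of $\diam(D)$ from a general theorem on the directed configuration model. Their
proof also rests on rare events for branching processes and a coupling with the search.

The present proof has none of these steps. Searching outward, the fraction of vertices found
evolves roughly by $x\mapsto1-e^{-rx}$. This map has slope $r$ at its fixed point $0$, and slope
$r(1-\lambda_r)=r^{-1/\eta_r}$ at its fixed point $\lambda_r$. The two slopes give the two terms
of the diameter. We need this description only with probability $1-o(1)$, because a first moment
bound shows that a vertex which is close to most starting points is almost as close to all of
them.

\subsection{Sources of the ingredients}
Outward exploration was already used by Grusho~\cite{Grusho} to count the reachable vertices.
Splitting a duration into a phase of growth and a phase of decay is classical for
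epidemics~\cite{Barbour}, and tracking a spreading process by a deterministic recursion is
familiar from rumour spreading~\cite{Pittel}. The doubly exponential decay in
Section~\ref{sec:in} is analogous to the last phase of the pull protocol~\cite{KSSV}.

Cai and Devroye~\cite{CD} showed that $D$ has few cycles outside $D_0$, and that the longest path
outside $D_0$ has length $(\eta_r+o(1))\log_r n$ whp. We use their observation that the
unexplored vertices span a subcritical random digraph, with a ball in place of $D_0$. In
Section~\ref{sec:stat}, counting collisions and revealing several walks in succession are
techniques from the work of Bordenave, Caputo and Salez~\cite{BCS} and of Caputo and
Quattropani~\cite{CQ} on the configuration model. The lower bound on $\pi_{\min}$ in terms of the
diameter comes from~\cite{ABP}, as does the plan of bounding $\pi_{\min}$ from above through
$\pi_{\max}$.

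\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $n$ is large, implicit constants depend only on $r$, and $\log$ is the natural
logarithm.

\subsection{Digraphs}
Walks are directed, and are regarded as sequences of edges. A \emph{path} is a walk with no
repeated vertex, and a loop counts as a cycle. We write $D[S]$ for the subgraph induced by $S$,
and call $S$ \emph{closed} if every edge with tail in $S$ has its head in $S$. Put
\[
N^+_k(u)=\{w:\dist(u,w)=k\},\qquad N^-_k(v)=\{w:\dist(w,v)=k\},
\]
and define $N^+_{\le k}(u)$ and $N^-_{\le k}(v)$ in the same way. Note that
$|N^+_k(u)|\le r^k$ and $|N^+_{\le k}(u)|\le2r^k$.

The \emph{search from $u$ to depth $k$} reveals, one at a time, the heads of the edges with tail
in $N^+_0(u)$, then in $N^+_1(u)$, and so on up to $N^+_{k-1}(u)$. It determines
$N^+_0(u),\ldots,N^+_k(u)$, and the unrevealed heads remain independent and uniform. An edge is a
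\emph{collision} if its head is $u$ or the head of an earlier edge. The other revealed edges form
a tree directed away from $u$. The search sees at most $2r^k$ edges and at most $2r^k$ vertices,
so
\begin{equation}\label{eq:collisions}
\Pr(\text{the search has at least $c$ collisions})\le(4r^{2k}/n)^c\qquad(c=1,2).
\end{equation}

\subsection{The limiting map}
Write $\lambda=\lambda_r$, $\eta=\eta_r$, and
\[
f(x)=1-e^{-rx},\qquad\mu=r(1-\lambda).
\]
Then $f(\lambda)=\lambda$ and $\log(1/\mu)=r\lambda-\log r$, so that
\begin{equation}\label{eq:mu}
\mu^{\eta\log_r y}=1/y\qquad(y>0).
\end{equation}
Since $r-1/r=2\sinh(\log r)>2\log r$, we have $f(1-r^{-2})>1-r^{-2}$. By concavity of $f$ this
gives $\lambda>1-r^{-2}$. Hence
\[
\lambda>3/4,\qquad\mu<1/r,\qquad0<\eta<1 .
\]
In the coordinate $w=1/x$ the map $f$ is a contraction. Indeed, the derivative of
$w\mapsto1/f(1/w)$ is $r^{-1}(y/\sinh y)^2\in(0,1/r)$, where $y=r/(2w)$. Therefore
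\begin{equation}\label{eq:contract}
\left|\frac1{f(x)}-\frac1\lambda\right|\le\frac1r\left|\frac1x-\frac1\lambda\right|
\qquad(x>0).
\end{equation}

\section{Theorem~\ref{thm:main}: upper and lower bounds}\label{sec:main}

We prove the theorem here assuming two propositions. The first passes from most starting
vertices to all of them.

\begin{proposition}\label{prop:in}
Whp the following holds for all $v\in[n]$ and $k\ge0$. If $|N^-_{\le k}(v)|\ge0.99n$, then
$\dist(w,v)\le k+3\log\log n$ for every $w\in[n]$.
\end{proposition}

The second describes the search from a typical vertex. Set
\[
t=\lceil\log_r(n\log n)\rceil,\qquad
\ell=\lceil\eta\log_r(n\log n)\rceil,\qquad
k^*=\lceil(1+\eta)\log_r(n/\log^6n)\rceil .
\]
Call a vertex $u$ \emph{good} if
\begin{enumerate}
\item[(a)] $\bigl|\,|N^+_{\le t}(u)|/n-\lambda\bigr|\le3/\log n$;
\item[(b)] $N^+_{k^*}(u)\ne\emptyset$; and
\item[(c)] every path of length $\ell$ in $D$ has a vertex in $N^+_{\le t}(u)$.
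\end{enumerate}

\begin{proposition}\label{prop:out}
A fixed vertex $u$ is good whp.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:out}, symmetry and Markov's inequality, whp at least $0.99n$ vertices
are good. Assume this and the conclusion of Proposition~\ref{prop:in}. The rest of the proof is
deterministic.

Call $v$ \emph{deep} if some path of length $\ell$ ends at $v$. If $v$ is not deep, then every
finite distance to $v$ is less than $\ell$. If $v$ is deep, then (c) gives
$\dist(u,v)\le t+\ell$ for every good $u$. Proposition~\ref{prop:in} then gives
$\dist(w,v)\le t+\ell+3\log\log n$ for every $w\in[n]$. Thus
\[
\diam(D)\le t+\ell+3\log\log n=(1+\eta)\log_r n+O(\log\log n).
\]

Let $R$ be the set of vertices that can be reached from every vertex. We have just seen that $R$
contains all deep vertices. If $u$ is good, then all vertices of
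$N^+_{\le t}(u)\setminus N^+_{\le\ell}(u)$ are deep, so (a) and $\eta<1$ give
$|R|\ge3n/4-2r^\ell>n/2$. The set $R$ is closed and its vertices can all reach one another, so
$D[R]$ is a strongly connected component. By its size it is $D_0$. In particular,
\begin{equation}\label{eq:giant}
\text{$V(D_0)$ is closed and contains every deep vertex.}
\end{equation}
Distances from a vertex of $R$ are therefore the same in $D_0$ as in $D$. Since $|R|>n/2$, some
vertex of $R$ is good, and (b) yields
\[
\diam(D)\ge\diam(D_0)\ge k^*=(1+\eta)\log_r n-O(\log\log n).\qedhere
\]
\end{proof}

\section{In-neighbourhoods: proof of Proposition~\ref{prop:in}}\label{sec:in}

For $v\in[n]$, let $S_k=S_k(v)=[n]\setminus N^-_{\le k}(v)$ and $s_k=|S_k|/n$. The sets $S_k$
decrease with $k$ and are constant for $k\ge n-1$. Every edge with tail in $S_{k+1}$ has its head
in $S_k$.

\begin{lemma}\label{lem:shrink}
Whp, for all $v$ and $k$ with $s_k\le e^{-4}$, either $|S_{k+1}|\le11$ or $s_{k+1}\le s_k^{3/2}$.
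\end{lemma}

\begin{proof}
Fix $v$, $k$ and a set $U$ of $m$ vertices. Let $S'$ be the set $S_k(v)$ computed after deleting
the $rm$ edges with tail in $U$. It is independent of the heads of those edges. If $S_{k+1}=U$,
then no path of length at most $k$ ending at $v$ meets $U$. In that case $S'=S_k$, and all $rm$
heads lie in $S'$. Conditioning on $S'$ gives
\[
\Pr(S_{k+1}=U,\ s_k\le x)\le x^{rm}\le x^{2m}\qquad(0\le x\le1).
\]
Summing over $U$,
\[
\Pr\bigl(|S_{k+1}|=m,\ s_k\le(m/n)^{2/3}\bigr)
\le\binom nm\Bigl(\frac mn\Bigr)^{4m/3}\le\Bigl(\frac{e^3m}{n}\Bigr)^{m/3}.
\]
The last expression decreases in $m$ for $12\le m\le e^{-4}n$, so it is $O(n^{-4})$ throughout
that range. A union bound over these $m$, over $v\in[n]$ and over $0\le k<n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:in}]
The expected number of non-empty closed sets of size at most $11$ is at most
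$\sum_{m=1}^{11}\binom nm(m/n)^{2m}=O(1/n)$. Assume that there are none, and that the conclusion
of Lemma~\ref{lem:shrink} holds.

Suppose that $s_k\le0.01<e^{-4}$, and let $j=\lceil\log_{3/2}\log n\rceil$. Then
$|S_{k+j}|\le11$, since otherwise $j$ applications of the lemma would give
$12/n\le s_{k+j}\le\exp(-4(3/2)^j)\le n^{-4}$. If $S_{i+1}=S_i$ then $S_i$ is closed, so from
time $k+j$ the sets shrink strictly until they are empty. Hence $S_{k+j+11}=\emptyset$. Finally,
$j+11\le3\log\log n$ for large $n$, because $\log(3/2)>1/3$.
\end{proof}

\section{Out-neighbourhoods: proof of Proposition~\ref{prop:out}}\label{sec:out}

Fix $u$, and write $z_k=|N^+_k(u)|$, $a_k=|N^+_{\le k}(u)|$ and $x_k=a_k/n$. Let $q=(1-1/n)^r$,
and define $\xi_k$ by
\begin{equation}\label{eq:step}
n-a_{k+1}=(n-a_k)\,q^{z_k}+\xi_k .
\end{equation}
Put $k_0=\lceil\frac13\log_r n\rceil$ and $K=\lceil2\log_r n\rceil$.

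\begin{lemma}\label{lem:typical}
Whp $z_{k_0}=r^{k_0}$, and $|\xi_k|\le\sqrt{z_k}\,\log n$ for all $0\le k<K$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:collisions} with $c=1$. For the second, condition on the
search to depth $k$. Then $n-a_{k+1}$ counts those of the $n-a_k$ unseen vertices that are missed
by $rz_k$ independent uniform heads. One vertex is missed with probability $q^{z_k}$, and two are
both missed with probability $(1-2/n)^{rz_k}\le q^{2z_k}$. So $\xi_k$ has conditional mean zero
and conditional variance at most $n(1-q^{z_k})\le rz_k$. By Chebyshev's inequality and a union
bound, the second claim fails with probability at most $Kr/\log^2n=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:out}]
We first show that the conclusion of Lemma~\ref{lem:typical} implies (a) and (b).

\smallskip
\emph{Property (a).} Iterating \eqref{eq:step} from $a_0=z_0=1$ gives, for $k<K$,
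\[
\bigl|n-a_{k+1}-(n-1)q^{a_k}\bigr|\le\sum_{i=0}^k|\xi_i|=O(\sqrt{a_k}\,\log^2n).
\]
Since $(n-1)q^{a_k}=ne^{-rx_k}+O(1)$, this says that $nf(x_k)=a_{k+1}+O(\sqrt{a_k}\log^2n)$. For
$k\ge k_0$ we have $a_{k+1}\ge a_k\ge n^{1/3}$, and dividing by $a_{k+1}$ gives
\[
\left|\frac{f(x_k)}{x_{k+1}}-1\right|\le\theta:=n^{-1/7}\qquad(k_0\le k<K).
\]
Let $\Delta_k=|1/x_k-1/\lambda|$. By the last bound and \eqref{eq:contract},
\[
\Delta_{k+1}\le\frac{1+\theta}{r}\,\Delta_k+\frac\theta\lambda\qquad(k_0\le k<K).
\]
Now $\Delta_{k_0}\le nr^{-k_0}$ and $(1+\theta)^K\le2$, so $\Delta_k\le2nr^{-k}+O(\theta)$ for
$k_0\le k\le K$. As $|x_k-\lambda|=\lambda x_k\Delta_k\le\Delta_k$, we obtain
\begin{equation}\label{eq:limit}
|x_k-\lambda|\le3/\log n\qquad(t\le k\le K).
\end{equation}
The case $k=t$ is (a).

\smallskip
\emph{Property (b).} Rewrite \eqref{eq:step} as $n-a_k=(n-a_{k+1}-\xi_k)q^{-z_k}$. The bracket is
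non-negative and $q^{-z_k}\ge1+rz_k/n$, so
\[
z_{k+1}\ge r(1-x_{k+1})z_k-(r+1)|\xi_k| .
\]
For $k<K$ we have $x_{k+1}\le x_K\le\lambda+3/\log n$ by \eqref{eq:limit}. If also
$z_k\ge\log^4n$, then $|\xi_k|\le z_k/\log n$. Hence
\begin{equation}\label{eq:decay}
z_{k+1}\ge\Bigl(\mu-\frac{5r}{\log n}\Bigr)z_k
\qquad\text{whenever $k<K$ and $z_k\ge\log^4n$.}
\end{equation}
Since $a_t\ge3n/4$ and $t+1\le\frac32\log n$, some $i\le t$ has $z_i\ge n/(2\log n)$. Let
$j=\lceil\eta\log_r(n/\log^6n)\rceil$. Then $i+j\le K$ because $\eta<1$, and $i+j\ge k^*$ because
$r^i\ge z_i\ge n/\log^6n$. Using $j=O(\log n)$ and \eqref{eq:mu},
\[
z_i\Bigl(\mu-\frac{5r}{\log n}\Bigr)^j=\Omega(z_i\mu^j)=\Omega(\log^5n).
\]
So \eqref{eq:decay} can be applied $j$ times in succession, starting from $k=i$. It gives
$z_{i+j}>0$, which implies (b).

\smallskip
\emph{Property (c).} Condition on the search to depth $t$, and suppose that (a) holds. Let
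$B=[n]\setminus N^+_{\le t}(u)$ and $\rho=r|B|/n$, so that $\rho\le\mu+3r/\log n$. No edge with
tail in $B$ has been revealed. For $j\le K$, the conditional expected number of paths of length
$j$ in $D[B]$ is therefore at most
\begin{equation}\label{eq:paths}
|B|^{j+1}(r/n)^j\le n\rho^j=O(n\mu^j).
\end{equation}
For $j=\ell$ this is $O(1/\log n)$ by \eqref{eq:mu}, so (c) holds whp.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The Stationary Distribution}\label{sec:stat}

Let $W_k(u,v)$ be the number of walks of length $k$ from $u$ to $v$ in $D$, and set $\pi=0$
outside $D_0$. By \eqref{eq:giant}, whp $V(D_0)$ is closed, and then stationarity gives
\begin{equation}\label{eq:stat}
\pi(v)=r^{-k}\sum_{u\in[n]}\pi(u)\,W_k(u,v)\qquad(v\in[n],\ k\ge0).
\end{equation}
All the bounds in Theorem~\ref{thm:dist} other than the trivial $\pi_{\max}\ge1/n$ come from
this identity.

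\subsection{Bounding \texorpdfstring{$\pi_{\max}$}{pimax}}
Let $h=\lfloor\frac15\log_r(n/\log^4n)\rfloor$ and $b=5h$, so that $r^b=\Theta(n/\log^4n)$.

\begin{lemma}\label{lem:walks}
Whp $\max_{u,v}W_b(u,v)=O(\log^{13}n)$.
\end{lemma}

\begin{proof}
We first count walks of length $h$. By \eqref{eq:collisions}, the search from $u$ to depth $h$
has two or more collisions with probability $O(n^{-6/5})$. So whp, for every $u$, the walks of
length $h$ from $u$ lie in a directed tree with at most one extra edge. Such a walk is determined
by its endpoint and the number of times it uses the extra edge. Hence whp
\begin{equation}\label{eq:short}
W_h(u,v)\le h+1\qquad\text{for all $u,v$.}
\end{equation}

Next let $m=\lceil\log n\rceil$ and $M=m(b+1)$. Fix $u,v$ and $m$ words in $[r]^b$. Each word,
read as a sequence of edge labels, defines a walk from $u$. Follow these walks in turn, revealing
heads only when they are needed. Say that a walk \emph{succeeds} if it ends at $v$ and uses an
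edge that no earlier walk used. The last head revealed by a successful walk is either $v$ or a
vertex already visited, since from any other vertex the walk would have to continue along an
unrevealed edge. There are always at most $M$ such targets. So, given the earlier walks, each
walk succeeds with probability at most $bM/n$. The probability that all $m$ walks succeed for
some choice of $u$, $v$ and the words is thus at most
\[
n^2\bigl(r^b\,bM/n\bigr)^m=n^2\bigl(O(1/\log n)\bigr)^m=o(1).
\]

Suppose that there is no such choice. Given $u$ and $v$, greedily select walks of length $b$ from
$u$ to $v$, each using a new edge. The selection stops with fewer than $m$ walks, so all walks of
length $b$ from $u$ to $v$ lie within one set of at most $M$ vertices. Specifying the positions
at times $h,2h,3h,4h$ and applying \eqref{eq:short}, we get
$W_b(u,v)\le M^4(h+1)^5=O(\log^{13}n)$.
\end{proof}

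Taking $k=b$ in \eqref{eq:stat} now shows that whp
\begin{equation}\label{eq:pimax}
\pi_{\max}=O(n^{-1}\log^{17}n).
\end{equation}

\subsection{Bounding \texorpdfstring{$\pi_{\min}$}{pimin}}
Let $g=\lceil\log\log n\rceil$ and $j=k^*-t-g=\eta\log_r n-O(\log\log n)$.

\begin{lemma}\label{lem:few}
Whp some vertex $v$ of $D_0$ is the endpoint of at most $(\log n)^{O(1)}$ walks of length $j$.
\end{lemma}

\begin{proof}
Fix $u$. As in the proof of (c), condition on the search from $u$ to depth $t$, suppose that (a)
holds, and define $B$ and $\rho$ as there. By \eqref{eq:paths}, \eqref{eq:mu} and Markov's
inequality, whp $D[B]$ has at most $(\log n)^{O(1)}$ paths of length $j$.

Let $Y$ be the set of vertices that can be reached within $D[B]$ from a cycle of $D[B]$. Each
$y\in Y$ is the endpoint of a path in $D[B]$ that has an additional edge from one of its vertices
to its first vertex: go round the cycle and leave it by a shortest route to $y$. Summing over the
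number $i$ of vertices of the path, the conditional expectation of $|Y|$ is at most
$\sum_{i\ge1}i\rho^i=O(1)$. So whp $|Y|<g$.

By (b), whp there is a vertex at each of the $g$ distances $t+j+1,\ldots,k^*$ from $u$. One of
these vertices, say $v$, is not in $Y$. It is deep because $t\ge\ell$, so it lies in $D_0$ by
\eqref{eq:giant}. A walk of length $j$ ending at $v$ stays in $B$, because $\dist(u,v)>t+j$. It
is a path, because $v\notin Y$. The bound on the number of paths finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
The bound on $\pi_{\max}$ is \eqref{eq:pimax}. For the vertex $v$ of Lemma~\ref{lem:few},
\eqref{eq:stat} and \eqref{eq:pimax} give, whp,
\[
\pi_{\min}\le\pi(v)\le r^{-j}\,\pi_{\max}\,(\log n)^{O(1)}\le n^{-1-\eta}(\log n)^{O(1)} .
\]
For the lower bound we argue as in~\cite{ABP}. Let $d=\diam(D_0)$, and let $v$ be any vertex of
$D_0$. Every vertex of $D_0$ has a walk to $v$ of length at most $d$, so summing \eqref{eq:stat}
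over $0\le k\le d$ gives $(d+1)\pi(v)\ge r^{-d}$. By Theorem~\ref{thm:main}, whp
$\pi_{\min}\ge n^{-1-\eta}(\log n)^{-O(1)}$.
\end{proof}

\end{document}
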